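\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\W}[2]{\mathcal W_2^2(#1,#2)}
\newcommand{\us}{\underline s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vI}{\mathbf I}
\newcommand{\tO}{\tilde{\mathcal O}}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Convergence Proof for the Poisson Midpoint Method:\\ Postponing the Quadrature Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the 2-Wasserstein guarantees of Srinivasan and Nagaraj for the Poisson midpoint discretization of overdamped and underdamped Langevin dynamics with a strongly log-concave target. We move the centered error of each batch into the following batch, where it becomes a small independent shift of the Gaussian noise. One coupling then serves both dynamics, and no moments beyond the fourth are needed. The resulting bounds do not depend on the batch size. In the underdamped case they give an oracle complexity of $\tO(\kappa^{7/6}d^{1/6}\epsilon^{-1/3})$, which is the original bound with its second term removed.
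\end{abstract}

\section{Introduction}
Drawing samples from $\pi(x)\propto\exp(-f(x))$ on $\R^d$, given access to $\nabla f$, is a basic task in statistics and machine learning. Langevin Monte Carlo (LMC) does this by running overdamped or underdamped Langevin dynamics with the gradient frozen during each step \cite{DMM,CCBJ,DRD}. The randomized midpoint method (RLMC) of Shen \& Lee \cite{SL} lowers the bias of LMC by querying the gradient at a random time. Kandasamy \& Nagaraj \cite{KN} proposed a variant, the Poisson midpoint method (PLMC), which imitates $k$ small steps of LMC with at most two gradient calls on average.

Cao et al.\ \cite{CLW} showed that tracking a path of the underdamped dynamics to accuracy $\epsilon$ takes $\Omega(\epsilon^{-2/3})$ queries. Srinivasan \& Nagaraj \cite{SN} proved that sampling is cheaper: underdamped PLMC reaches accuracy $\epsilon$ in $\mathcal W_2$ with $\tO(\epsilon^{-1/3})$ queries. They hide the random error of each small step in the Gaussian noise of that same step. As $k$ grows, this noise shrinks while the occasional gradient corrections do not. Their proof must therefore control the event that a correction overwhelms the noise, which brings in tail bounds, moments of arbitrary order $2p+2$, and additional error terms.

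In this work, we hide the error of a whole batch in the noise of the next batch. The amount of noise available is then independent of $k$, and these complications do not arise.

\subsection{Our contributions}
We prove both main theorems of \cite{SN} and both of their corollaries, in slightly stronger forms. Let $f$ be $\alpha$-strongly convex with condition number $\kappa$. To reach $\W{\mathsf{output}}{\pi}\le\epsilon^2d/\alpha$:

\textbf{1.} Overdamped PLMC needs $\tO\big[\frac{\kappa^{4/3}}{\epsilon^{2/3}}+\frac{\kappa d^{1/4}}{\epsilon^{1/2}}\big]$ gradient calls (Theorem \ref{thm:over}, Corollary \ref{cor:over}).

\textbf{2.} Underdamped PLMC needs $\tO\big[\frac{\kappa^{7/6}d^{1/6}}{\epsilon^{1/3}}\big]$ gradient calls (Theorem \ref{thm:under}, Corollary \ref{cor:under}).

\textbf{Comparison to the Original Proof:} The argument of \cite{SN} imports a lemma from Zhai's central limit theorem \cite{Zhai}, a theorem on moments of every order and several displacement lemmas from \cite{KN}, a contraction lemma from \cite{ZCLBE}, and the convergence theorem for underdamped LMC from \cite{DRD}. It also expands the eigenvalues and the inverse of the noise covariance. We use none of these, and no lemma of \cite{SN}. Apart from textbook facts, our theorems rely only on Talagrand's inequality for the Gaussian measure. Corollary \ref{cor:over} also quotes the convergence of plain overdamped LMC \cite{DMM}, as its counterpart in \cite{SN} does.

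\section{Notation and problem setup}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\mathcal W_2$ for the 2-Wasserstein distance. The constants $c,C>0$ may change from line to line. They, and the constant in $\lesssim$, are absolute in the overdamped case and may depend on the friction parameter $c_\gamma$ below in the underdamped case. Logarithmic factors are suppressed in $\tO$.

\begin{assumption}\label{ass}
The function $f:\R^d\to\R$ is twice continuously differentiable, and $\alpha\vI_d\preceq\nabla^2f\preceq L\vI_d$ for some $0<\alpha\le L$.
\end{assumption}
This assumption is in force throughout. We put $\kappa=L/\alpha$ and let $x^*$ be the minimizer of $f$.

\subsection{Langevin Monte Carlo}
All our processes solve one of two linear equations, driven by a standard Brownian motion $B$ and a \emph{force} $g$:
\begin{align}
\text{overdamped:}\quad & dU=-g\,ds+\sqrt2\,dB, \label{eq:over}\\
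\text{underdamped:}\quad & dU=V\,ds,\qquad dV=-\gamma V\,ds-g\,ds+\sqrt{2\gamma}\,dB. \label{eq:under}
\end{align}
In \eqref{eq:under} the friction is $\gamma=c_\gamma\sqrt L$ with $c_\gamma\ge\sqrt2$. The force $g(s)=\nabla f(U(s))$ gives the Langevin dynamics, which preserve $\pi$ and $\pi\otimes\mathcal N(0,\vI_d)$ respectively.

Fix $\eta>0$ and an integer $k\ge1$. Let $h=\eta/k$ and $\us=h\lfloor s/h\rfloor$. We call $I_t=[t\eta,(t+1)\eta)$ the $t$-th \emph{batch}, and abbreviate $U_t=U(t\eta)$, and likewise for other processes.

\textbf{LMC} with step-size $h$ is the solution $(U,V)$ with force $g(s)=\nabla f(U(\us))$.

\subsection{Poisson Midpoint Method}
Let $H_{t,i}$, for $t\ge0$ and $0\le i<k$, be independent Bernoulli variables with mean $1/k$, independent of $B$. We call them \emph{coins}, and set $N_t=\sum_iH_{t,i}$.

\textbf{PLMC} is the solution $(\tilde U,\tilde V)$ built one batch at a time as follows. Put $G_t=\nabla f(\tilde U_t)$. On $I_t$, let $U^+$ be the position of the solution that starts from the PLMC state at time $t\eta$ and is driven by $B$ and the constant force $G_t$. The force of PLMC is
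\begin{equation}\label{eq:plmc}
\tilde g(s)=G_t+kH_{t,i}\big(\nabla f(U^+(\us))-G_t\big)\qquad\text{when }\us=t\eta+ih\in I_t.
\end{equation}
LMC and PLMC start from the same state, which has a finite second moment and is independent of $B$ and the coins.

\begin{remark}
Integrating over intervals of length $h$ gives the recursions of \cite{SN}, whose iterate with index $(t,i)$ is our state at time $t\eta+ih$.\footnote{A few displays in \cite{SN} contain misprints. As in their proofs and in \cite[Section 2]{CCLZ}, a midpoint uses only the noise before its own time. The coefficient $\sqrt{2\gamma}$ is the one that yields their covariance matrix $\Gamma^2$.} A batch costs at most $1+N_t$ gradient calls, and $\E N_t=1$. Hence $T$ batches cost at most $2T$ calls in expectation, for every $k$.
\end{remark}

\subsection{Prior work}\label{sec:prior}
\begin{table}[h]
\centering
\caption{Gradient calls needed for $\mathcal W_2^2\le\epsilon^2d/\alpha$, up to logarithms. Here $p\ge0$ is any fixed integer.}
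\label{tab}
\medskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\toprule
Algorithm & Overdamped & Underdamped\\
\midrule
RLMC \cite{SL,YKD} & $\frac{\kappa^{4/3}}{\epsilon^{2/3}}+\frac{\kappa}{\epsilon}$ & $\frac{\kappa^{7/6}}{\epsilon^{1/3}}+\frac{\kappa}{\epsilon^{2/3}}$\\
PLMC \cite{SN} & $\frac{\kappa^{4/3}}{\epsilon^{2/3}}+\frac{\kappa d^{1/3}}{\epsilon^{2/3}}$ & $\frac{\kappa^{7/6}d^{1/6}}{\epsilon^{1/3}}+\kappa^{\frac{11p+6}{8p+6}}d^{\frac p{4p+3}}\epsilon^{-\frac{p+2}{4p+3}}$\\
PLMC (this paper) & $\frac{\kappa^{4/3}}{\epsilon^{2/3}}+\frac{\kappa d^{1/4}}{\epsilon^{1/2}}$ & $\frac{\kappa^{7/6}d^{1/6}}{\epsilon^{1/3}}$\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab} compares the guarantees. To our knowledge, \cite{SN} contains the only earlier proof of these bounds for PLMC. Chen, Chewi, Lu \& Zhang \cite{CCLZ} list them as the current upper bounds, prove lower bounds for PLMC, and show that deterministic midpoint rules can have a better dependence on $d$.

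Comparing PLMC with fine-step LMC through a perturbed Gaussian is the strategy of \cite{KN,SN}. Paulin \& Whalley \cite{PW} proved general inequalities for such perturbations. Our Lemma \ref{lem:gauss} is a weaker form of their refined inequality \cite[Section 2.1.2]{PW}, and we include its proof only for completeness.

Using the noise of the \emph{next} step is also not new. Chen et al.\ \cite{CCLZ} do so for the overdamped Heun scheme. Xiong \& Rao \cite{XR} do so for the oracle noise in overdamped RLMC with noisy gradients, and they recouple the Brownian increment while keeping the bridge, as we will. We apply this device to the quadrature error of PLMC. For the underdamped dynamics we add a way of postponing a force that preserves its effect on both position and momentum.

The quadratic form in Lemma \ref{lem:stab} is the one used in \cite{ZCLBE,SN}, and is of the kind introduced in \cite{CCBJ,DRD}. Treating biased and centered gradient errors separately follows \cite{DK}. Lemma \ref{lem:mom} takes the place of the moment theorem of \cite{KN}, from which we borrow the variable $\Psi$.

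\section{Results}
In both theorems, $k,T\ge1$ are arbitrary integers and $s$ is any time in $[(T-1)\eta,T\eta]$. We begin with the overdamped dynamics, which are treated in Section \ref{app:over}.

\begin{theorem}\label{thm:over}
Consider overdamped PLMC and LMC with $\eta L\le1/8$. For an absolute constant $C$,
\begin{align*}
\W{\law(\tilde U(s))}{\law(U(s))}\lesssim{}&\Big(\eta^4L^2+\frac{\eta^5L^4}{\alpha}\Big)\Big(CLdT+\frac1\eta\E[f(\tilde U_0)-f(\tilde U_T)]\Big)\\
&+\frac{\eta^3L^4d}{\alpha^2}+\frac{\eta^4L^4d^2}{\alpha}.
\end{align*}
\end{theorem}
This is \cite[Theorem 1]{SN} with both of its $k$-dependent terms deleted. The decrease of $f$ is measured along PLMC, as in the proof given there. We display $C$ because that decrease can be negative.

\begin{corollary}\label{cor:over}
Let $\epsilon>0$ and $\E[f(\tilde U_0)-f(x^*)]\le C_f\kappa d$. Put $\ell=\log\big(e+\frac{\alpha}{\epsilon^2d}\W{\law(\tilde U_0)}{\pi}\big)$. There is $c>0$, depending only on $C_f$, such that if
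\[
\eta L\le\min\Big(\frac18,\ \frac{c\,\epsilon^{2/3}}{(\kappa\ell)^{1/3}},\ \frac{c\,\epsilon^{1/2}}{d^{1/4}}\Big),\qquad k\ge\frac{16\eta L}{\epsilon^2},\qquad T=\Big\lceil\frac{4\kappa\ell}{\eta L}\Big\rceil,
\]
then overdamped PLMC satisfies $\W{\law(\tilde U_T)}{\pi}\le\epsilon^2d/\alpha$.
\end{corollary}

The underdamped results are proved in Section \ref{app:under}.

\begin{theorem}\label{thm:under}
There is an absolute constant $c_0>0$ such that the following holds for underdamped PLMC and LMC whenever $\gamma\eta\le c_0$. Let $\Psi=\tilde U+\tilde V/\gamma$ and $\Delta=|\tilde V_0|^2+(f(\Psi_0)-f(\Psi_T))^+$. Then
\[
\W{\law(\tilde U(s))}{\law(U(s))}\lesssim\frac{\eta^7L^{7/2}d}{\alpha}\,T+\eta^8L^3d^2\,T^2+\eta^6L^2\,\E\big[1+\kappa\Delta+\Delta^2\big].
\]
\end{theorem}
This implies \cite[Theorem 2]{SN} for every $p$. Since $\gamma^2=c_\gamma^2L$, our first two terms are the first two terms there. Our last term is the part of their polynomial $P_\eta$ that does not involve $p$. Their remaining terms are not needed, and neither are their restrictions on $\eta/k$ and on the number of batches.

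\begin{corollary}\label{cor:under}
Let $0<\epsilon\le1$ and $\ell=\log(e/\epsilon)$. Suppose that $\tilde V_0\sim\mathcal N(0,\vI_d)$ and $\E|\tilde U_0-x^*|^4\le c_1d^2/L^2$. There are $c,C>0$, depending only on $c_\gamma$ and $c_1$, such that if
\[
\eta\sqrt L\le\frac{c\,\epsilon^{1/3}}{(\kappa d)^{1/6}\ell^{1/3}},\qquad k\ge\frac{C\eta L}{\epsilon\sqrt\alpha},\qquad T=\Big\lceil\frac{C\kappa\ell}{\eta\sqrt L}\Big\rceil,
\]
then underdamped PLMC satisfies $\W{\law(\tilde U_T)}{\pi}\le\epsilon^2d/\alpha$.
\end{corollary}

\begin{remark}
The largest admissible $\eta$ gives the last row of Table \ref{tab}. Smaller step-sizes are allowed, so the choices in \cite[Corollaries 1 and 2]{SN} are covered too. In terms of $\varepsilon=\epsilon\sqrt d$, the underdamped complexity is $\tO(\kappa^{7/6}d^{1/3}\varepsilon^{-1/3})$. Its powers of $d$ and $\varepsilon$ agree with the lower bound for this algorithm in \cite{CCLZ}. The bound of \cite{SN} has these powers only when $\varepsilon$ is polynomially small in $d$.
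\end{remark}

\section{Intuition and Proof Idea}\label{sec:idea}
The gain over pathwise estimates comes from the following fact, proved in Section \ref{app:gauss}. A small centered shift changes a Gaussian law only at second order.

\begin{lemma}\label{lem:gauss}
Let $Z\sim\mathcal N(0,\vI_n)$, and let $\zeta$ be an independent random vector with $\E\zeta=0$. Then
\[
\W{\law(Z+\zeta)}{\law(Z)}\le16\,\E\min(|\zeta|^2,|\zeta|^4).
\]
\end{lemma}

\textbf{One notation for both dynamics.} Multiply positions by $\sqrt L$, and multiply time by $L$ in \eqref{eq:over} and by $\sqrt L$ in \eqref{eq:under}. This multiplies $\mathcal W_2^2$ by $L$ and lets us assume, from now on, that $L=1$, $\alpha=1/\kappa$ and $\eta\le1/8$. In the overdamped case we set $\gamma=1$, $r=0$, and all momenta equal to zero. In the underdamped case we set $r=1$.

\textbf{LMC tolerates errors in the force.} The next lemma, proved in Section \ref{app:stab}, charges a general error $\beta$ at the rate $\kappa$ and a centered error $\xi$ at the much smaller rate $\eta$.

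\begin{lemma}\label{lem:stab}
Let $(U,V)$ be LMC. Let $(\hat U,\hat V)$ be a solution driven by the same Brownian motion and by the force $\nabla f(\hat U(\us))+\beta(s)+\xi(s)$. Put
\[
u=\hat U-U,\qquad v=\hat V-V,\qquad z=u+\tfrac2\gamma v,\qquad Q=|u|^2+|z|^2,\qquad e_t=\E\int_{I_t}\big(\kappa|\beta|^2+\eta|\xi|^2\big).
\]
Suppose that $\E Q_0$ and all $e_t$ are finite, and that $\E\ip{z_t}{\int_{I_t}\xi}=0$ for every $t$. Then, with $\lambda=1-c\eta/\kappa$,
\[
\E|u(s)|^2\lesssim\lambda^T\E Q_0+\sum_{t<T}\lambda^{T-t}e_t\qquad\text{for }s\in[(T-1)\eta,T\eta].
\]
\end{lemma}

\textbf{Postponing the quadrature noise.} On $I_t$, the force \eqref{eq:plmc} equals $\nabla f(U^+(\us))+m_t(s)$, where
\[
m_t(s)=(kH_{t,i}-1)\big(\nabla f(U^+(\us))-G_t\big).
\]
This error is centered over the coins of batch $t$. Since $\nabla f$ is $1$-Lipschitz,
\begin{equation}\label{eq:delta}
\int_{I_t}|m_t|\le\delta_t,\qquad\int_{I_t}|\tilde g-G_t|\le\delta_t,\qquad\text{where }\ \delta_t:=\eta(N_t+1)\sup_{I_t}|U^+-\tilde U_t|.
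\end{equation}
The function $m_t$ has tall spikes and depends on the noise of its own batch. However, its lasting effect on the linear equation is determined by just two integrals. We can therefore trade it for a force of height $\mathcal O(\delta_t/\eta)$ on the next batch, which is independent of the noise there. Measured in standard deviations of that noise, the shift has size $\mathcal O(\delta_t/\sqrt\eta)$, whatever the value of $k$. Lemmas \ref{lem:gauss} and \ref{lem:stab} then give the following bound, as shown in Section \ref{app:coupling}.

\begin{proposition}\label{prop}
For both dynamics and every $s\in[(T-1)\eta,T\eta]$,
\[
\W{\law(\tilde U(s))}{\law(U(s))}\lesssim\eta^{2r}\max_{t<T}\E\delta_t^2+\sum_{t<T}\lambda^{T-t}\,\E\Big[\kappa\eta^{2r+1}\delta_t^2+\min\Big(\delta_t^2,\frac{\delta_t^4}{\eta}\Big)\Big].
\]
\end{proposition}

\textbf{Bounding $\delta_t$.} It remains to estimate the second and fourth moments of $\delta_t$, which we do with a descent inequality. In the underdamped case the typical size of $\delta_t$ is $\eta^2\sqrt d$. Each batch then contributes about $\eta^7$ to the sum, and the total over $1/\eta$ batches is about $\eta^6$. This explains the complexity $\epsilon^{-1/3}$.

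\section{Conclusion}
Postponing the quadrature error by one batch reduces the analysis of PLMC to a Gaussian inequality, a stability estimate for LMC, and a bound on two moments. It also removes the batch size from the error. For bounded $\kappa$, the underdamped guarantee has the same exponents as the lower bound of \cite{CCLZ}. We have not tried to optimize the dependence on $\kappa$, and the overdamped guarantee still does not match their lower bound.

\appendix

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}
Talagrand's inequality \cite{Tal} states that $\W{\mu}{\nu}\le2D_{\mathrm{KL}}(\mu\|\nu)$ for $\nu=\mathcal N(0,\vI_n)$ and every probability measure $\mu$. Also $D_{\mathrm{KL}}\le\chi^2$, by Jensen's inequality.

Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ and $\zeta_2$ are the centered versions of $\zeta\mathbf 1_{|\zeta|\le1}$ and $\zeta\mathbf 1_{|\zeta|>1}$. Then $|\zeta_1|\le2$. The law $\mu$ of $Z+\zeta_1$ has density $x\mapsto\E\exp(\ip{x}{\zeta_1}-|\zeta_1|^2/2)$ with respect to $\nu$. Let $\zeta_1'$ be an independent copy of $\zeta_1$. Squaring the density, integrating, and using $e^y\le1+y+4y^2$ for $|y|\le4$, we get
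\[
\chi^2(\mu\|\nu)=\E e^{\ip{\zeta_1}{\zeta_1'}}-1\le4\big(\E|\zeta_1|^2\big)^2\le4\,\E\big[|\zeta|^4\mathbf 1_{|\zeta|\le1}\big].
\]
Moreover $\W{\law(Z+\zeta)}{\mu}\le\E|\zeta_2|^2\le\E[|\zeta|^2\mathbf 1_{|\zeta|>1}]$. The triangle inequality finishes the proof. \qed

\section{Proof of Lemma \ref{lem:stab}}\label{app:stab}
Let $a(s)=\nabla f(\hat U(\us))-\nabla f(U(\us))$ and $F=a+\beta+\xi$. In the overdamped case, $z=u$ and $\dot u=-F$. In the underdamped case, $\dot u=v$ and $\dot z=-v-2F/\gamma$. In both cases,
\begin{equation}\label{eq:Qdot}
\tfrac\gamma4\dot Q=-|v|^2-\ip zF,\qquad|\dot u|\le|v|+|F|,\qquad|\dot z|\le|v|+2|F|.
\end{equation}
Fix $t$. All integrals below are over $I_t$, and $\|\cdot\|$ is the norm of $L^2(I_t)$. Put
\[
\underline u(s)=u(\us),\qquad A^2=\int\ip{\underline u}{a},\qquad P^2=\|v\|^2+A^2,\qquad b=\|\beta\|+\|\xi\|.
\]
Co-coercivity of $\nabla f$ gives $\|a\|\le A$, and strong convexity gives $\|\underline u\|\le\sqrt\kappa A$. By Cauchy--Schwarz, $\|u-\underline u\|\le h\|\dot u\|\le h(\|v\|+A+b)$. Consequently
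\begin{equation}\label{eq:sizes}
\|\dot u\|+\|\dot z\|\lesssim P+b,\qquad\|u\|+\|z\|\lesssim\sqrt\kappa P+\eta b.
\end{equation}
Write $z=\underline u+(u-\underline u)+2v/\gamma$. Since $|2v/\gamma|\le\sqrt2|v|$, $\|v\|A\le P^2/2$ and $h\le\eta\le1/8$,
\[
-\|v\|^2-\int\ip za\le-P^2+hA(\|v\|+A+b)+\sqrt2\|v\|A\le-\tfrac1{10}P^2+\eta Pb.
\]
Next, $\|z-z_t\|\le\eta\|\dot z\|$, so \eqref{eq:sizes} gives
\[
-\int\ip z{\beta+\xi}\le-\Big\langle z_t,\int\xi\Big\rangle+C(\sqrt\kappa P+\eta b)\|\beta\|+C\eta(P+b)\|\xi\|.
\]
Integrate \eqref{eq:Qdot}, insert these two bounds, apply the AM-GM inequality, and take expectations. The term containing $z_t$ vanishes by hypothesis, and we obtain
\begin{equation}\label{eq:energy}
\tfrac\gamma4\,\E[Q_{t+1}-Q_t]\le-\tfrac1{20}\E P^2+Ce_t.
\end{equation}
By \eqref{eq:sizes} again, $\sqrt{\eta Q_t}\le\|u\|+\|z\|+\eta(\|\dot u\|+\|\dot z\|)\lesssim\sqrt\kappa P+\eta b$. Hence $P^2\ge c\eta Q_t/\kappa-C\eta^2b^2$, and \eqref{eq:energy} becomes
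\[
\E Q_{t+1}\le\lambda\,\E Q_t+Ce_t,
\]
where we may assume $\lambda\ge1/2$. Finally, $|u(s)|^2\le2Q_t+2\eta\|\dot u\|^2$ for $s\in[t\eta,(t+1)\eta]$. By \eqref{eq:sizes} and \eqref{eq:energy}, this has expectation $\lesssim\E Q_t+e_t$. Take $t=T-1$ and unroll the recursion. \qed

\section{Proof of Proposition \ref{prop}}\label{app:coupling}
Adding $F$ to the force, while keeping the initial state and the Brownian path, changes the position at time $s$ by
\[
-\int_0^sF(\sigma)\,d\sigma\quad\text{(overdamped)},\qquad-\int_0^s\frac{1-e^{-\gamma(s-\sigma)}}{\gamma}F(\sigma)\,d\sigma\quad\text{(underdamped)}.
\]
We use two consequences.
\begin{enumerate}
\item[(a)] If $F$ vanishes before time $s-2\eta$, the change is at most $(2\eta)^r\int|F|$.
\item[(b)] If $F$ vanishes after time $s$ and $\int F=\int e^{\gamma\sigma}F=0$, the change is zero.
\end{enumerate}

\textbf{Step 1: postponing $m_t$.} Let $J_1,J_2$ be the two halves of $I_{t+1}$. If $\omega$ is the mean of $e^{\gamma\sigma}$ over $J_1$, then its mean over $J_2$ is $\omega e^{\gamma\eta/2}$. For $\sigma\in I_t$, set
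\[
\theta(\sigma)=\frac{1-e^{\gamma\sigma}/\omega}{e^{\gamma\eta/2}-1},\qquad\text{so that}\qquad e^{\gamma\sigma}=(1+\theta)\,\omega-\theta\,\omega e^{\gamma\eta/2}.
\]
Since $e^{-3\gamma\eta/2}\le e^{\gamma\sigma}/\omega\le1$, we have $0\le\theta\le3$. Extend $m_t$ by zero outside $I_t$, and define
\[
\bar m_t=\frac2\eta\Big(\mathbf 1_{J_1}\int(1+\theta)m_t-\mathbf 1_{J_2}\int\theta m_t\Big).
\]
Then $\int(m_t-\bar m_t)=\int e^{\gamma\sigma}(m_t-\bar m_t)=0$, and $|\bar m_t|\le8\delta_t/\eta$ by \eqref{eq:delta}. We put $m_{-1}=\bar m_{-1}=0$ and $\delta_{-1}=0$.

Let $(\hat U,\hat V)$ be the solution with the same initial state and Brownian motion as PLMC, and with force $\nabla f(U^+(\us))+\bar m_{t-1}(s)$ on $I_t$. Here $U^+$ still denotes the midpoint path of PLMC. The two forces differ by $\sum_j(m_j-\bar m_j)$. For $s\in[t\eta,(t+1)\eta]$, the terms with $j\le t-2$ have no effect, by (b). Thus (a) gives
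\begin{equation}\label{eq:close}
|\tilde U(s)-\hat U(s)|\lesssim\eta^r(\delta_{t-1}+\delta_t).
\end{equation}
By (a) and \eqref{eq:delta}, we also have $|\tilde U-U^+|\lesssim\eta^r\delta_t$ on $I_t$. Therefore
\begin{equation}\label{eq:beta}
\beta(s):=\nabla f(U^+(\us))-\nabla f(\hat U(\us))\qquad\text{satisfies}\qquad|\beta|\lesssim\eta^r(\delta_{t-1}+\delta_t)\ \text{ on }I_t.
\end{equation}

\textbf{Step 2: hiding $\bar m_{t-1}$ in the noise.} We build a second Brownian motion $B'$, one batch at a time. Let $\mathcal G_t$ be generated by the initial state, the paths of $B$ and $B'$ up to time $t\eta$, and the coins of batches $0,\dots,t-2$. It omits the coins of batch $t-1$. The path $U^+$ on $I_j$ involves only the coins of batches before $j$. Hence $(\hat U_t,\hat V_t)$ is $\mathcal G_t$-measurable, and $\E[\bar m_{t-1}\mid\mathcal G_t]=0$.

On $I_t$, the increments of $B$ are determined by two Brownian bridges, one for each half, together with the two increments over those halves. Write the latter as $\sqrt{\eta/2}\,Z$ with $Z\sim\mathcal N(0,\vI_{2d})$. The function $\bar m_{t-1}$ is constant on each half. So the driving term $\sqrt{2\gamma}\,dB-\bar m_{t-1}\,ds$ has the same bridges as $\sqrt{2\gamma}\,dB$, and its two increments are $\sqrt{\gamma\eta}\,(Z+\zeta)$, where
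\[
\E[\zeta\mid\mathcal G_t]=0,\qquad|\zeta|^2\lesssim\delta_{t-1}^2/\eta.
\]
Given $\mathcal G_t$, the vectors $Z$ and $\zeta$ and the bridges are independent.

Conditionally on $\mathcal G_t$, couple $Z+\zeta$ optimally with a standard Gaussian $Z'$. We draw $Z'$ given $(\mathcal G_t,Z+\zeta)$ using fresh randomness; optimal plans can be selected measurably in their marginals \cite[Corollary 5.22]{Vil}. Continue $B'$ over $I_t$ with the increments $\sqrt{\eta/2}\,Z'$ and the bridges of $B$. This piece of $B'$ is Brownian and independent of $\mathcal G_t$, so $B'$ is a Brownian motion independent of the initial state. On $I_t$ we have
\[
\sqrt{2\gamma}\,dB-\bar m_{t-1}\,ds=\sqrt{2\gamma}\,dB'-\xi\,ds,
\]
where the two values of $\xi$ on the halves form the vector $2\sqrt{\gamma/\eta}\,(Z'-Z-\zeta)$. Hence $\E[\xi\mid\mathcal G_t]=0$. Lemma \ref{lem:gauss}, applied conditionally on $\mathcal G_t$, gives
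\begin{equation}\label{eq:xi}
\eta\,\E\int_{I_t}|\xi|^2=2\gamma\eta\,\E|Z+\zeta-Z'|^2\lesssim\E\min\big(\delta_{t-1}^2,\ \delta_{t-1}^4/\eta\big).
\end{equation}

\textbf{Step 3: comparing with LMC.} We have shown that $(\hat U,\hat V)$ is driven by $B'$ and the force $\nabla f(\hat U(\us))+\beta+\xi$. Run LMC from the same initial state, driven by $B'$. Then $Q_0=0$ and $z_t$ is $\mathcal G_t$-measurable, so Lemma \ref{lem:stab} applies. By \eqref{eq:beta} and \eqref{eq:xi},
\[
e_t\lesssim\kappa\eta^{2r+1}\,\E[\delta_{t-1}^2+\delta_t^2]+\E\min\big(\delta_{t-1}^2,\ \delta_{t-1}^4/\eta\big).
\]
The lemma bounds $\E|\hat U(s)-U(s)|^2$ by the sum in the proposition, and \eqref{eq:close} accounts for the remaining term. \qed

\section{Proof for Overdamped PLMC}\label{app:over}
In this section and the next, let $M_t=\sup_{s\in I_t}|B(s)-B(t\eta)|$. The variables $M_t$ and $N_t$ are independent of each other and of the past of PLMC at time $t\eta$. Doob's inequality gives $\E M_t^4\lesssim\eta^2d^2$. The binomial variable $N_t$ satisfies $\E(N_t+1)=2$, $\E(N_t+1)^2\le5$ and $\E(N_t+1)^4\lesssim1$.

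\subsection{Proof of Theorem \ref{thm:over}}
From the definition of $U^+$,
\[
\delta_t\le x_t+y_t,\qquad x_t=\eta^2(N_t+1)|G_t|,\qquad y_t=\sqrt2\,\eta(N_t+1)M_t.
\]
As in \cite{SN}, we avoid the fourth moment of the gradient: since $\delta_t\le2\max(x_t,y_t)$, we have $\min(\delta_t^2,\delta_t^4/\eta)\lesssim x_t^2+y_t^4/\eta$. Now $\E x_t^2\lesssim\eta^4\E|G_t|^2$, $\E y_t^4\lesssim\eta^6d^2$ and $\sum_{t<T}\lambda^{T-t}\lesssim\kappa/\eta$. So Proposition \ref{prop} with $r=0$ yields
\begin{equation}\label{eq:overbound}
\W{\law(\tilde U(s))}{\law(U(s))}\lesssim(\eta^4+\kappa\eta^5)\sum_{t<T}\E|G_t|^2+\kappa^2\eta^3d+\kappa\eta^4d^2.
\end{equation}
By \eqref{eq:delta}, $\tilde U_{t+1}-\tilde U_t$ is within $\delta_t$ of $-\eta G_t+w_t$, where $w_t=\sqrt2(B_{t+1}-B_t)$. Smoothness gives
\[
f(\tilde U_{t+1})-f(\tilde U_t)\le-\eta|G_t|^2+\ip{G_t}{w_t}+|G_t|\delta_t+\tfrac32\big(\eta^2|G_t|^2+|w_t|^2+\delta_t^2\big).
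\]
Given $\tilde U_t$, the right side has expectation at most
\[
-\eta\big(1-\tfrac72\eta-15\eta^3\big)|G_t|^2+C\eta\sqrt{\eta d}\,|G_t|+C\eta d\ \le\ -\tfrac\eta4|G_t|^2+C\eta d,
\]
because $1-\frac72\eta-15\eta^3\ge\frac12$ for $\eta\le1/8$. Summing over $t$ gives
\[
\sum_{t<T}\E|G_t|^2\le\tfrac4\eta\,\E[f(\tilde U_0)-f(\tilde U_T)]+CdT.
\]
Substitute this into \eqref{eq:overbound} and undo the scaling. \qed

\subsection{Proof of Corollary \ref{cor:over}}
We use \cite[Corollary 10]{DMM}: if $\rho>0$, $h\le\min(\frac1L,\frac{\alpha\rho}{4Ld})$ and $n\ge\frac1{\alpha h}\log\big(2\W{\law(U_0)}{\pi}/\rho\big)$, then the $n$-th iterate of overdamped LMC with step-size $h$ is within $\rho$ of $\pi$ in $\mathcal W_2^2$. Our choices of $k$ and $T$ allow $\rho=\epsilon^2\kappa d/4$ and $n=kT$.

Since $\eta T\le5\kappa\ell$, Theorem \ref{thm:over} bounds $\W{\law(\tilde U_T)}{\law(U_T)}$ by $C(1+C_f)\,\kappa d\,(\kappa\ell\eta^3+d\eta^4)$. This is also at most $\epsilon^2\kappa d/4$ when $c$ is small. The triangle inequality completes the proof. \qed

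\section{Proof for Underdamped PLMC}\label{app:under}
Integration by parts bounds the stochastic integral in the momentum of the midpoint path by $2\sqrt{2\gamma}M_t$. That momentum is therefore at most $|\tilde V_t|+\eta|G_t|+2\sqrt{2\gamma}M_t$ on $I_t$, and
\begin{equation}\label{eq:deltaU}
\delta_t\le3\eta^2(N_t+1)\big(|\tilde V_t|+\eta|G_t|+\sqrt\gamma M_t\big).
\end{equation}

\subsection{A moment bound}
Set
\[
D_t=|\tilde V_t|^2+|G_t|^2,\qquad S=\eta\sum_{t<T}D_t,\qquad K=\frac1\eta\sum_{t<T}\delta_t^2,\qquad\tau=d\eta T.
\]

\begin{lemma}\label{lem:mom}
Suppose that the initial state is deterministic and $\gamma\eta\le c_0$, for a small absolute constant $c_0$. Then
\[
\E S\lesssim\E\Delta+\tau,\qquad\|S\|_2\lesssim\|\Delta\|_2+\tau+1,\qquad\|K\|_q\lesssim\eta^2(\|S\|_q+\tau)\quad(q=1,2).
\]
\end{lemma}
\begin{proof}
All moments are finite, since the initial state is deterministic. In this proof $C$ is absolute.

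Let $n_t=(N_t+1)^2$. By \eqref{eq:deltaU}, $K\le C\eta^3\sum_{t<T}n_t(D_t+\gamma M_t^2)$. The sum $\sum_{t<T}(n_t-\E n_t)D_t$ has martingale increments, so its second moment is at most $C\,\E\sum_tD_t^2\le C\,\E S^2/\eta^2$. Hence
\begin{equation}\label{eq:K}
\|K\|_q\le C\eta^2(\|S\|_q+\gamma\tau)\qquad(q=1,2).
\end{equation}

Let $W=\tilde V/\gamma$. Integrating \eqref{eq:under} over $I_t$ and using \eqref{eq:delta}, we find
\begin{align*}
\Psi_{t+1}-\Psi_t&=-\tfrac\eta\gamma G_t+w_t'+\rho_t', & |\rho_t'|&\le\delta_t/\gamma,\\
W_{t+1}-W_t&=-\eta\tilde V_t-\tfrac\eta\gamma G_t+w_t''+\rho_t'', & |\rho_t''|&\le\delta_t/\gamma+\gamma\eta^2\sqrt{D_t}.
\end{align*}
Here $w_t=(w_t',w_t'')$ is a centered Gaussian, independent of the past, with covariance at most $C\eta\vI_{2d}$.

The energy $\mathcal E=f(\Psi)+|W|^2/2$ has a $1$-Lipschitz gradient $\nabla\mathcal E=(\nabla f(\Psi),W)$. Since $|\nabla f(\Psi_t)-G_t|\le|\tilde V_t|/\gamma$ and $\gamma\ge\sqrt2$, the drift terms contribute
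\[
-\tfrac\eta\gamma\ip{\nabla f(\Psi_t)}{G_t}-\big\langle W_t,\eta\tilde V_t+\tfrac\eta\gamma G_t\big\rangle\le-\tfrac\eta\gamma\big(D_t-\tfrac2\gamma|\tilde V_t||G_t|\big)\le-\tfrac{\eta}{4\gamma}D_t.
\]
Using also $|\nabla f(\Psi_t)|\le2\sqrt{D_t}$, $|W_t|\le\sqrt{D_t}/\gamma$ and $\gamma\eta\le c_0$, we obtain
\begin{align*}
\mathcal E_{t+1}-\mathcal E_t&\le-\tfrac\eta{4\gamma}D_t+\ip{\nabla\mathcal E_t}{w_t}+C\big(\eta^2D_t+\sqrt{D_t}\,\delta_t/\gamma+\delta_t^2/\gamma^2+|w_t|^2\big)\\
&\le-\tfrac\eta{8\gamma}D_t+\ip{\nabla\mathcal E_t}{w_t}+C|w_t|^2+\tfrac{C}{\gamma\eta}\delta_t^2.
\end{align*}
Sum over $t<T$ and note that $\mathcal E_0-\mathcal E_T\le\Delta$. This gives
\[
S\le8\gamma(\Delta+\mathcal M)+C\gamma\sum_{t<T}|w_t|^2+CK,\qquad\mathcal M=\sum_{t<T}\ip{\nabla\mathcal E_t}{w_t}.
\]
The martingale term satisfies $\E\mathcal M=0$ and $\E\mathcal M^2\le C\,\E S$, and $\|\sum_t|w_t|^2\|_2\le C\tau$. Take expectations, and then $L^2$ norms. In each case \eqref{eq:K} lets us absorb the multiple of $S$ on the right, provided $c_0$ is small. We get $\E S\lesssim\E\Delta+\tau$ and $\|S\|_2\lesssim\|\Delta\|_2+\tau+\sqrt{\E S}$. The inequality $\sqrt{\E S}\le1+\E S$ finishes the proof.
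\end{proof}

\subsection{Proof of Theorem \ref{thm:under}}
Since $\mathcal W_2^2$ is jointly convex and the claimed bound is an expectation, we may assume that the initial state is deterministic. Put $R=|\tilde V_0|^2+S+K$. By Lemma \ref{lem:mom},
\begin{equation}\label{eq:R}
\E R\lesssim\E\Delta+\tau,\qquad\E R^2\lesssim\E\Delta^2+\tau^2+1.
\end{equation}
For $t\le T$, solving \eqref{eq:under} and using \eqref{eq:delta} gives
\[
|\tilde V_t|\le|\tilde V_0|+|O_t|+\sum_{j<t}e^{-\gamma\eta(t-1-j)}(\eta|G_j|+\delta_j),\qquad O_t\sim\mathcal N\big(0,(1-e^{-2\gamma\eta t})\vI_d\big).
\]
By Cauchy--Schwarz, the square of the sum is $\lesssim S+K$. Hence $|\tilde V_t|^2\lesssim|O_t|^2+R$. Multiplying by $|\tilde V_t|^2$ and applying AM-GM gives $|\tilde V_t|^4\lesssim|O_t|^4+R|\tilde V_t|^2$. Since $\E|O_t|^2\lesssim\tau$ and $\E|O_t|^4\lesssim d\tau$, it follows that
\[
\E|\tilde V_t|^2\lesssim\E R+\tau,\qquad\eta\sum_{t<T}\E|\tilde V_t|^4\lesssim\tau^2+\E[RS]\le\tau^2+\E R^2.
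\]
We now bound the three terms of Proposition \ref{prop}, with $r=1$ and $\lambda\le1$. We use \eqref{eq:deltaU}, Lemma \ref{lem:mom}, and the inequalities $\eta|G_t|^2\le S$ and $\eta^2\sum_{t<T}|G_t|^4\le S^2$:
\begin{align*}
\eta^2\,\E\delta_t^2&\lesssim\eta^6\,\E\big[|\tilde V_t|^2+\eta^2|G_t|^2+\eta d\big]\lesssim\eta^6(\E R+\tau)\qquad(t<T),\\
\kappa\eta^3\sum_{t<T}\E\delta_t^2&=\kappa\eta^4\,\E K\lesssim\kappa\eta^6(\E R+\tau),\\
\frac1\eta\sum_{t<T}\E\delta_t^4&\lesssim\eta^7\sum_{t<T}\E\big[|\tilde V_t|^4+\eta^4|G_t|^4+\eta^2d^2\big]\lesssim\eta^6(\E R^2+\tau^2).
\end{align*}
Together with \eqref{eq:R}, these give
\begin{equation}\label{eq:underbound}
\W{\law(\tilde U(s))}{\law(U(s))}\lesssim\eta^6\big(\kappa\tau+\tau^2+\E[1+\kappa\Delta+\Delta^2]\big).
\end{equation}
Undoing the scaling gives the theorem. \qed

\subsection{Proof of Corollary \ref{cor:under}}
Here the constants may also depend on $c_1$. We first compare LMC with $\pi$. Apply Lemma \ref{lem:stab}, taking $(\hat U,\hat V)$ to be the stationary Langevin dynamics, with $\xi=0$ and $\beta(s)=\nabla f(\hat U(s))-\nabla f(\hat U(\us))$. As $|\beta(s)|\le\int_{\us}^s|\hat V|$ and $\E|\hat V|^2=d$, we have $e_t\le\kappa\eta h^2d$. Integration by parts gives $\alpha\E_\pi|x-x^*|^2\le\E_\pi\ip{\nabla f(x)}{x-x^*}=d$, so $\E Q_0\lesssim\kappa d$. Therefore
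\[
\W{\law(U_T)}{\pi}\lesssim\lambda^T\kappa d+\kappa^2h^2d.
\]
Since $h\le\epsilon/(C\sqrt\kappa)$ and $\eta T\ge C\kappa\ell$, this distance is at most $\epsilon^2\kappa d/4$ for large enough $C$. Fix such a $C$.

Next, $\Delta\le|\tilde V_0|^2+|\Psi_0-x^*|^2/2$, so $\E\Delta^2\lesssim d^2$. Also $\tau\lesssim\kappa d\ell$. For small $c$ we have $\gamma\eta\le c_0$, and \eqref{eq:underbound} gives
\[
\W{\law(\tilde U_T)}{\law(U_T)}\lesssim\eta^6\kappa^2d^2\ell^2\le c^6\epsilon^2\kappa d.
\]
Decreasing $c$ makes this distance at most $\epsilon^2\kappa d/4$ as well, and the triangle inequality concludes the proof. \qed

\end{document}
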